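# Essential meridional surfaces of every type for a single tunnel number one knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct infinitely many hyperbolic knots of tunnel number one, each of whose exteriors contains an essential meridional surface of genus $g$ with $2n$ boundary components for all $g\ge1$ and $n\ge1$. No other type of essential meridional surface can occur for a tunnel number one knot. For a second infinite family we obtain meridionally incompressible surfaces for all $g\ge5$ and $n\ge1$. We also find hyperbolic homology spheres of Heegaard genus two containing incompressible surfaces of every genus $g\ge2$.

*Keywords:* tunnel number one knot, $(1,1)$-knot, meridional surface, meridional incompressibility.

## 1. Introduction

We study which essential surfaces can occur together in the exterior $E(K)=S^3-\operatorname{int}N(K)$ of one knot $K$ of tunnel number one. An *unknotting tunnel* is an arc $\tau$ properly embedded in $E(K)$ whose exterior in $E(K)$ is a genus two handlebody. A nontrivial knot with such an arc has *tunnel number one*. A tunnel can also be presented as $\tau_1\cup\tau_2$, a circle $\tau_1$ joined to the knot by an arc $\tau_2$; then $\tau$ runs out along $\tau_2$, once around $\tau_1$, and back. A *$(1,1)$-knot* is a knot which some Heegaard torus cuts into two boundary-parallel arcs. Such knots have unknotting tunnels.

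A surface in $E(K)$ is *essential* if it is incompressible, $\partial$-incompressible and not parallel into the boundary. It is *meridional* if its boundary is a nonempty union of meridians. Given a closed surface $S\subset S^3$ transverse to $K$, put $\hat S=S\cap E(K)$. We say that $S$ and $\hat S$ have *type* $(g,n)$ if $S$ has genus $g$ and meets $K$ in $2n$ points. The surface $\hat S$ is *meridionally incompressible* if, whenever a disk $D$ with $D\cap S=\partial D$ meets $K$ at most once, $\partial D$ bounds a disk in $S$ meeting $K$ at most once.

Gordon and Reid [GR] proved that an essential meridional surface for a tunnel number one knot has positive genus. Eudave-Muñoz [E2, Theorem 3.2] showed that each type $(g,n)$ with $g,n\ge1$ is realized by an essential, meridionally incompressible surface for some tunnel number one knot. Eudave-Muñoz and Ramírez-Losada [ER] obtained the same with $(1,1)$-knots, and described all the meridionally incompressible meridional surfaces for that class. In both existence results the knot depends on $(g,n)$.

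Knots with essential surfaces of unbounded genus go back to Lyon [L]. Nogueira [N] found hyperbolic knots each of which has essential meridional surfaces of all types with $g,n\ge1$. His knots have essential tangle decompositions, so their tunnel number is at least two, and his surfaces of positive genus are meridionally compressible. Eudave-Muñoz and Neumann-Coto [EN] found knots of tunnel number two with closed meridionally incompressible surfaces of unbounded genus.

Our first result is that one tunnel number one knot suffices for all types.

**Theorem 4.2.** *There are infinitely many hyperbolic $(1,1)$-knots $k$ such that, for every $g\ge1$ and $n\ge1$, $E(k)$ contains an essential meridional surface of genus $g$ with $2n$ boundary components. The surfaces of genus one are meridionally incompressible. Moreover, $E(k)$ contains a closed essential surface of every genus $g\ge2$.*

The range is optimal. A meridional surface has an even number of boundary components, planar ones are excluded by [GR], and essential closed tori are excluded by hyperbolicity.

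The surfaces of genus at least two in Theorem 4.2 are meridionally compressible. A second family of knots removes this defect from genus five on.

**Theorem 4.3.** *There are infinitely many hyperbolic tunnel number one knots $k^*$ such that, for every $g\ge5$ and $n\ge1$, $E(k^*)$ contains an essential, meridionally incompressible, meridional surface of genus $g$ with $2n$ boundary components. For each $g\in\{1,2,3,4\}$ the same holds for infinitely many $n$. Moreover, $E(k^*)$ contains a closed meridionally incompressible surface of every genus $g\ge6$.*

We do not know whether the bound $5$ can be lowered. Surgery on the knots of Theorem 4.2 gives the following.

**Corollary.** *There are infinitely many hyperbolic integral homology spheres of Heegaard genus two, each containing a closed incompressible surface of every genus $g\ge2$.*

Homology spheres with incompressible surfaces of unbounded genus were obtained in [EN] with Heegaard genus three, along with other closed manifolds of Heegaard genus two.

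Here is the idea. Fibre $S^3$ by torus knots. The knot $k$ is transverse to the fibres except over two small disks of the base, where it is tangled. These disks and the two singular fibres make the base a four-punctured sphere. Infinitely many curves in this sphere lift to meridionally incompressible tori $F_r$, and $F_r$ meets $k$ in $2r$ points. Nested tubes along $k$ then exchange boundary components for genus. For Theorem 4.3 we replace $k$ by an iterate $k^*$ that runs four times through each tube, and we add tubes of a second kind along the tunnel.

Several ingredients are borrowed. Each torus $F_r$ is an instance of the surfaces described in [ER], where our local condition on the tangles also appears. What we add is that one knot serves for every $r$. Nested tubing is a standard device; see [CGLS], [N]. Iterates, and tubes of the second kind, come from [E1, §6] and [E2, §3].

All surfaces and 3-manifolds are compact and orientable, and the surfaces in the theorems are connected. We write $N(\cdot)$ and $\eta(\cdot)$ for regular neighborhoods in a 3-manifold and in a surface. If $\gamma$ is a curve on $\partial H$, then $H[\gamma]$ is the result of attaching a 2-handle to $H$ along $\gamma$.

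## 2. Construction of essential surfaces

We begin with a test for incompressibility, a variant of the criterion of Floyd and Oertel [FO].

Let $S$ be a closed surface in $S^3$ transverse to a knot $K$. The points where a surface meets $K$ are its *punctures*. A simple closed curve in a surface is *trivial* if it bounds there a disk with at most one puncture. A properly embedded arc is *trivial* if it cuts off a disk with no punctures. By *parity* we mean the fact that a sphere has an even number of punctures.

Cut $S^3$ along $S$. In the resulting manifold choose disjoint properly embedded surfaces transverse to $K$, called *walls*. Cutting along the walls gives the *pieces*. The boundary of a piece consists of copies of walls and of a part coming from $S$, its *floor*. The core of an annular wall is a *suture*. A disk $D$ properly embedded in a piece is *bad* if either

1. $D$ has at most one puncture, and $\partial D$ is a nontrivial curve of the floor or of a wall; or
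2. $D$ has no punctures, and $\partial D$ is the union of an arc in the floor and a nontrivial arc in a wall.

We call these bad disks of the first and second kind.

**Lemma 2.1.** *If no piece contains a bad disk, then $\hat S$ is meridionally incompressible. If no piece contains a bad disk disjoint from $K$, then $\hat S$ is incompressible. The second assertion also holds in any closed 3-manifold, with $K=\emptyset$.*

*Proof.* Suppose $D$ is a disk with at most one puncture such that $D\cap S=\partial D$ is nontrivial in $S$. For the second assertion, consider only disks without punctures. Choose $D$ to meet the walls in as few components as possible.

If some circle of intersection is trivial in a wall, take one innermost there. By parity, the disks it bounds in $D$ and in the wall have the same number of punctures. Exchanging them reduces the intersection.

If some arc of intersection is trivial in a wall, cut $D$ along an outermost disk of the wall. This gives disks $D_1,D_2$ with fewer intersections, where $D_1$, say, has no punctures. By minimality $\partial D_1$ is trivial, and by parity it bounds an unpunctured disk in $S$. The nontrivial curve $\partial D$ is a band sum of $\partial D_1$ and $\partial D_2$, so it is isotopic to $\partial D_2$ in $S-K$. Then $D_2$ contradicts minimality.

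Thus all intersections are nontrivial in the walls. If there is a circle, an innermost one in $D$ bounds a bad disk. If there are only arcs, then $D$ has two outermost disks, and one without punctures is bad. If there is no intersection, $D$ itself is bad. $\square$

A *product piece* is a piece $\Sigma\times I$ meeting $K$ in vertical arcs, where $\partial\Sigma\ne\emptyset$ and $\Sigma$ is not a disk with fewer than two punctures. Its walls are required to be annuli parallel to $\partial\Sigma$, one or two in each component of $\partial\Sigma\times I$.

**Lemma 2.2.** *There are no bad disks in*

(a) *a product piece;*

(b) *a piece $H$ disjoint from $K$, whose walls are annuli with sutures essential in $\partial H$, provided each compressing disk for $\partial H$ meets the union of the sutures at least twice.*

*Proof.* (a) The ends of a nontrivial arc in a wall lie in different components of the floor, so there is no bad disk of the second kind. The boundary of one of the first kind is isotopic to a nontrivial curve of $\Sigma$. Such a curve is neither null-homotopic nor homotopic to a meridian in $(\Sigma\times I)-K$.

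(b) A bad disk would be a compressing disk for $\partial H$ meeting the sutures at most once. $\square$

**The tangle.** Let $A=S^1\times[-1,1]$, with core $c=S^1\times\{0\}$. Let $z_\pm=(1,\pm\frac12)$, and let $\lambda_\pm$ be the straight segment from $z_\pm$ to $(1,\pm1)$. In the four-holed sphere $A-\{z_-,z_+\}$, simple arcs from $z_-$ to $z_+$ realize every odd geometric intersection number with $c$. Fix such an arc $\beta$ with intersection number three. In the solid torus $V=A\times[0,1]$ consider the arc
$$t=\big((\lambda_-\cup\lambda_+)\times\{\tfrac14\}\big)\cup\big(\{z_-,z_+\}\times[\tfrac14,\tfrac34]\big)\cup\big(\beta\times\{\tfrac34\}\big).$$
Let $\epsilon$ be the vertical segment from the midpoint of $\beta\times\{\frac34\}$ to $A\times\{1\}$. Put
$$X=V-\operatorname{int}N(t),\qquad Y=V-\operatorname{int}N(t\cup\epsilon),\qquad \delta=c\times\{0\}.$$
The frontier of $N(t\cup\epsilon)$ is a pair of pants $\Pi\subset\partial Y$. Let $m$ be the component of $\partial\Pi$ that is a meridian of $\epsilon$.

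**Lemma 2.3.**

(a) *Every compressing disk for $\partial X$ meets $\delta$ at least twice.*

(b) *Every compressing disk for $\partial Y$ meets $\delta\cup m$ at least twice.*

(c) *No disk in $Y$ has boundary which misses $\delta$ and meets $\Pi$ in a single arc, nontrivial in $\Pi$.*

*Proof.* Sliding the ends of $t$ down to $A\times\{0\}$ shows that $t$ is boundary-parallel. So $X=Y[m]$ is a genus two handlebody.

Shrinking $\epsilon$ identifies $Y$ with the exterior in $A\times[0,\frac34]$ of the two arcs of $t$ below the level $\frac34$. Under this identification $m=\partial\eta(\beta)$. Hence $Z=Y[\delta]$ is the exterior of a trivial 2-string tangle, which is also a genus two handlebody. On the four-punctured sphere of this tangle, the unique essential curve bounding a disk in $Z$ is $c$, and its geometric intersection number with $m$ is six. Therefore $X[\delta]=Z[m]$ is the exterior of a 2-bridge knot of determinant three, a trefoil.

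Suppose that $H$ is a genus two handlebody and that $H[\gamma]$ is the exterior of a nontrivial knot. If a compressing disk for $\partial H$ met $\gamma$ once, $H[\gamma]$ would be a solid torus. If one missed $\gamma$, some nonseparating disk would also miss $\gamma$, and it would be a nonseparating disk in $H[\gamma]$. Both are impossible. This proves (a), and shows that every compressing disk for $\partial Z$ meets $m$ at least twice.

For (b), a compressing disk meeting $\delta\cup m$ exactly once contradicts one of these two conclusions. Suppose a compressing disk $D$ misses both curves. By (a), $\partial D$ bounds a disk in $\partial X$. So on $\partial Y$ it is either parallel to $m$, or cuts off a once-punctured torus containing $m$ and not $\delta$. In either case $D$ is a compressing disk for $\partial Z$ missing $m$, a contradiction.

Let $D$ be as in (c). The components of $\partial\Pi$ are essential in $\partial Y$, hence so is $\partial D$. By (b), both ends of $\partial D\cap\Pi$ lie on $m$. Then $\partial D$ can be viewed as a curve on the four-punctured sphere which crosses $\eta(\beta)$ once, separating $z_-$ from $z_+$. It bounds a disk in $Z$, so it is isotopic to $c$. But it meets $m$ only twice. $\square$

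**The knot.** Fix coprime integers $p,q\ge2$. Let $\pi:S^3\to S^2$ be the Seifert fibration by $(p,q)$ torus knots, with singular fibres over the poles $O_+$ and $O_-$. Take a tilted great circle missing the poles, with northernmost point $P$ and southernmost point $Q$. These points divide it into arcs $a$ and $b$. Let $e$ be the arc going due north from $P$ to $O_+$.

Choose small coordinate squares about $P$ and $Q$. Identify the preimage of each with $V$ so that the fibres are the $S^1$ factors and the ends of $t$ lie over $a$ and $b$. The last coordinate of $V$ is to increase with latitude at $P$, and to decrease with latitude at $Q$. This gives two copies $t_P,t_Q$ of $t$. Join them by lifts of the parts of $a$ and $b$ outside the squares, and call the resulting knot $k$.

Let $\tau_1=\pi^{-1}(O_+)$. Let $\tau_2$ be the copy of $\epsilon$ at $P$, continued to $\tau_1$ by a lift of the rest of $e$.

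After a small perturbation, latitude has just one maximum and one minimum on $k$. So $k$ is a $(1,1)$-knot with respect to the torus over the equator. The arc $\tau_2$ rises monotonically from the maximum to the core $\tau_1$ of the northern solid torus. Hence the exterior of $k\cup\tau_1\cup\tau_2$ in that solid torus is a collar of its twice-punctured boundary. It follows that $\tau_1\cup\tau_2$ is an unknotting tunnel for $k$.

**The tori.** Identify $S^2$ with the quotient of $\mathbb R^2$ by the group generated by the half-turns about the points of $\mathbb Z^2$. We can do this so that
$$P=(0,0),\quad Q=(1,1),\quad O_+=(1,0),\quad O_-=(0,1),$$
and so that $a,b,e$ are the images of the segments from the origin to $(1,1)$, $(-1,1)$, $(1,0)$.

For $r\ge2$ foliate $S^2$ by the lines of direction $(1,r)$, and for $r=1$ by those of direction $(0,1)$. Two leaves are arcs joining the four marked points in pairs. The other leaves are circles. Let $C_r$ be one of these circles, and put $F_r=\pi^{-1}(C_r)$. We shrink the squares until they miss $C_r$, which does not change the isotopy class of $k\cup\tau_1\cup\tau_2$.

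Computing determinants, we find that $C_r$ meets $a,b,e$ in $r-1,\ r+1,\ r$ points if $r\ge2$, and in one point each if $r=1$. In all cases the torus $F_r$ satisfies
$$|F_r\cap k|=2r,\qquad |F_r\cap\tau_2|=r.$$

Each side of $C_r$ is a disk neighborhood of an arc leaf. Since $a,b,e$ are transverse to the foliation, they meet this disk in arcs which either cross the leaf once, or run from an end of the leaf to $C_r$. Cut each disk near the ends of its leaf, along two arcs disjoint from $a\cup b\cup e$. The preimages of these four arcs are annuli, the *fibred walls*. They divide the two sides of $F_r$ into six *chambers*:

- Two *middle chambers*, of the form $(\text{annulus})\times I$. Their walls form the vertical boundary, and the arcs of $k$ and $\tau_2$ in them are vertical.
- Two solid tori $V_\pm$ about the singular fibres, disjoint from $k$. Each has one wall, winding $p$ or $q$ times around it.
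- Two chambers $V_P,V_Q$, which are copies of $(V,t)$ with wall $A\times\{0\}$. The arc $\tau_2$ meets $V_P$ in $\epsilon$ and misses $V_Q$.

To check the position of the last two walls, note that the leaves are steeper than $a$ and $b$. So the arc leaf at $P$ starts on the side of $a\cup b$ containing $O_-$, and the one at $Q$ starts on the side containing $O_+$. In both cases this is the side of $A\times\{0\}$.

**The tubes.** The punctures of $F_r$ divide $k$ into $2r$ *segments*. We keep the names $t_P,t_Q$ for those in $V_P,V_Q$. A *tubing system* is a possibly empty set $\mathcal J$ of subarcs of $k$, whose endpoints are distinct punctures, such that:

1. any two members are disjoint or nested;
2. every puncture interior to a member is an endpoint of another member;
3. every minimal member is $t_P$ or $t_Q$.

Let $N_\rho$, $0<\rho\le2$, be concentric thin tubular neighborhoods of $k$, meeting $F_r$ in meridian disks and $\tau_2$ in a radius. Give each $J\in\mathcal J$ a radius $\rho(J)\in[1,2)$. Maximal members get radius $1$, and $\rho(J')>\rho(J)$ whenever $J'\subsetneq J$. For each $J$, delete from $F_r$ the disks of radius $\rho(J)$ at the ends of $J$, and add the tube of radius $\rho(J)$ along $J$. The result is an embedded closed surface $S(r,\mathcal J)$. If $i=|\mathcal J|$, its type with respect to $k$ is $(i+1,\ r-i)$.

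**Theorem 2.4.** *The surface $F_r\cap E(k)$ is meridionally incompressible. For every tubing system $\mathcal J$, the surface $S(r,\mathcal J)\cap E(k)$ is essential.*

*Proof.* For the first assertion use only the fibred walls. Lemma 2.2 covers the middle chambers and $V_\pm$. In $V_P$ and $V_Q$, the floor and the wall are longitudinal annuli. So the boundary of a bad disk of the first kind bounds a twice-punctured disk in the floor, and by parity the bad disk misses $t$. Thus a bad disk of either kind is a compressing disk for $\partial X$ meeting $\delta$ at most once, contrary to Lemma 2.3(a). Now apply Lemma 2.1.

For $S=S(r,\mathcal J)$ we add two families of annular walls. If $J'$ is a nonmaximal member, let $J$ be the smallest member properly containing it. The annuli $\rho(J)\le\rho\le\rho(J')$ in the meridian disks at the two ends of $J'$ are *radial walls*. The parts of $\partial N_1$ along the segments contained in no member are *lateral walls*. There are three sorts of pieces.

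(I) *The region between the tubes of $J'$ and $J$, along $J'$.* This is a product piece, with the radial direction vertical.

(II) *The chambers, with neighborhoods of their segments removed.* Let $\sigma$ be a segment in a middle chamber. If no member contains $\sigma$, the hole around $\sigma$ is bounded by a lateral wall. Otherwise it is bounded by the tube of the smallest member $J$ containing $\sigma$, and there is a radial wall at each end of $\sigma$ interior to $J$. There is at least one such end, because $J\ne\sigma$ by condition 3. So the middle chambers become product pieces.

The chambers $V_P,V_Q$ become copies of $X$, whose sutures are $\delta$ and possibly meridians of $t$. The chambers $V_\pm$ are unchanged. By Lemmas 2.2 and 2.3(a), no piece of sort (I) or (II) contains a bad disk.

(III) *The components of $N_1$ cut along the meridian disks at the remaining punctures.* These are balls if $i<r$. If $i=r$ there is just one, the solid torus $N_1$. Their walls are the lateral walls, and each has at least one. A nontrivial curve in a floor or wall is a meridian of $k$, so it bounds no disk disjoint from $k$. The boundary of a bad disk of the second kind would cross a suture exactly once. This is impossible on a sphere. It is also impossible in $N_1$, where the sutures are meridians.

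By Lemma 2.1, $\hat S$ is incompressible. A connected incompressible surface with boundary in a knot exterior is essential unless it is a boundary-parallel disk or annulus. Here $\hat S$ has positive genus, and has genus at least two when it is closed. So it is essential. $\square$

## 3. Construction of meridionally incompressible surfaces

We use the following fact [E2, Lemma 3.1]. If $\tau$ is an unknotting tunnel for $k$, and $\kappa$ is an embedded arc on $\partial N(k)$ joining the ends of $\tau$, then the knot $\kappa\cup\tau$ has an unknotting tunnel. This knot is called an *iterate* of $k$ and $\tau$.

Let $T=\partial N_{1/2}$. Choose a simple closed curve $\alpha\subset T$ through the point $T\cap\tau_2$, meeting each meridian disk transversely in two points. In a thin annulus $\eta(\alpha)$ take an embedded spiral $\kappa$, transverse to the meridian disks, which goes twice around $\eta(\alpha)$ and has both ends next to $T\cap\tau_2$. Let $\tau$ be the arc with the same ends that follows $\tau_2$, goes once around $\tau_1$, and returns. Put
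$$k^*=\kappa\cup\tau .$$
This knot has an unknotting tunnel. It can be placed arbitrarily close to $\alpha\cup\tau_2\cup\tau_1$, and its isotopy class does not depend on how thin the neighborhoods are. In this section punctures and types refer to $k^*$.

Let $\mathcal J$ be a tubing system with $i$ members, exactly $s$ of which contain $t_P$. Then $S(r,\mathcal J)$ meets $\tau_2$ in $r+s$ points, each giving two punctures. It meets $k$ in $2(r-i)$ points, each giving four punctures.

**Theorem 3.1.** *Suppose that $i<r$ or $s\ge1$. Then $S(r,\mathcal J)\cap E(k^*)$ is essential and meridionally incompressible, of type $(i+1,\ 5r-4i+s)$.*

*Proof.* The type follows from the count above. As in Theorem 2.4, essentiality will follow from incompressibility. We first record an observation.

$(*)$ *Suppose a solid torus $U$ meets $k^*$ in one arc, with its ends in a disk $G\subset\partial U$. If closing the arc in $G$ gives a curve of nonzero winding number, then $\partial G$ bounds no disk in $U$ with at most one puncture.*

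Indeed, by parity such a disk would miss the arc, and the closed curve would lie in a ball.

Use the walls from the proof of Theorem 2.4, with one change. If $s\ge1$, add as a wall the frontier of $N(\tau_2)$ in the piece coming from $V_P$. This is an annulus which cuts off a product piece over a twice-punctured disk. If $s=0$, replace the lateral wall along $t_P$ by the pair of pants $\Pi$, the frontier of $N_1\cup N(\tau_2)$ in $V_P$. Now all walls miss $k^*$.

The product pieces remain product pieces, since $\tau_2$ is vertical in them. The pieces coming from $V_Q$ and $V_-$ are unchanged. By Lemma 2.1 it suffices to examine four more cases.

(1) *The piece coming from $V_P$.* It is a copy of $Y$. If $s\ge1$, its sutures are $\delta$, $m$, and possibly meridians of $t$, so Lemmas 2.2(b) and 2.3(b) apply. If $s=0$, its walls are $A\times\{0\}$ and $\Pi$. A bad disk of the second kind meeting $\Pi$ is excluded by Lemma 2.3(c). Any other bad disk is isotopic to a compressing disk for $\partial Y$ meeting $\delta\cup m$ at most once, contrary to Lemma 2.3(b).

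(2) *The piece $V_+$.* Its wall winds at least twice around it, say $p$ times, so there is no bad disk of the second kind. One of the first kind would have boundary enclosing both punctures in a disk of the floor. But closing the arc $k^*\cap V_+$ in the floor gives winding number $\pm1$ modulo $p$. This contradicts $(*)$.

(3) *A ball of sort* (III), *enlarged by $N(\tau_2)\cap V_P$ if $\Pi$ is one of its walls.* Let $G_-,G_+$ be the meridian disks at its ends. If the ball misses $\tau_2$, it contains four strands of $k^*$, all joining $G_-$ to $G_+$. Otherwise there is a third punctured component $G_0$ of the floor, a tube or a disk, with two punctures. In that case three strands join $G_-$ to $G_+$, one joins $G_0$ to $G_-$, and one joins $G_0$ to $G_+$.

A nontrivial curve in the floor or in a wall does one of three things. It bounds a disk with at least two punctures in one component of the floor, or it separates $G_-$ from $G_+$, or it separates $G_0$ from both. In each case it separates the ends of at least two strands. So there is no bad disk of the first kind.

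Sutures separate the boundary sphere. Hence a bad disk of the second kind would meet $\Pi$, in an arc with both ends on one boundary circle. Its boundary would then separate two of $G_-,G_+,G_0$. This is impossible, since any two of them are joined by a strand.

(4) *The solid torus $N_1$, when $i=r$.* Here $s\ge1$, so $k^*\cap N_1$ is an arc with both ends on one tube. Closing it in that tube gives winding number four. As before, there is no bad disk of the second kind. By $(*)$, one of the first kind must be a meridian disk. The closing arc can be chosen to cross its boundary at most once, so the disk has at least three punctures, a contradiction. $\square$

These surfaces all have $n\ge g$. To reach smaller $n$ we add tubes along $\tau_2$.

Assume $i=r$ and $s\ge1$, so that $S=S(r,\mathcal J)$ is disjoint from $k$. Let $x_1,\dots,x_{r+s}$ be the points of $S\cap\tau_2$, in order starting from $k$. Fix $j$ with $1\le j\le r+s$. For $h\le j$, thicken the union of $\alpha$ and the part of $\tau_2$ between $\alpha$ and $x_h$ to a solid torus $U_h$, ending in a disk $D_h\subset S$ about $x_h$. Take $U_1$ very thin, each $U_{h+1}$ thinner than $U_h$, and $k^*$ closer still to $\alpha\cup\tau_2\cup\tau_1$. Let $S_j$ be obtained from $S$ by replacing each $D_h$ with the once-punctured torus $\partial U_h-\operatorname{int}D_h$. Each replacement raises the genus by one and removes two punctures.

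**Theorem 3.2.** *The surface $S_j\cap E(k^*)$ is essential and meridionally incompressible, of type $(r+1+j,\ r+s-j)$.*

*Proof.* Keep the walls of Theorem 3.1. Add the annulus $T-\operatorname{int}U_1$, the annuli $D_h-\operatorname{int}U_{h+1}$ for $h<j$, and the twice-punctured disk $D_j$. We check that the new or altered pieces contain no bad disks.

(1) The piece $N_{1/2}-\operatorname{int}U_1$ is a solid torus whose suture winds twice around it. Lemma 2.2(b) applies.

(2) The piece between $T$ and $\partial N_1$ is $T^\circ\times I$, where $T^\circ$ is a once-punctured torus. Its sutures are a copy of $\alpha$ on one side, and one or more copies of a meridian $\mu$ on the other. In $H_1(T^\circ\times I)=\mathbb Z^2$, the classes of $\alpha$ and $\mu$ are primitive and span a subgroup of index two. In particular they agree modulo $2$.

Suppose a compressing disk meets $\alpha\cup\mu$ at most once. By the congruence it misses both curves. It must then separate, since $\alpha$ and $\mu$ span the rational homology. So it cuts the piece into two solid tori, and each of $\alpha,\mu$ generates the homology of one of them. The index would then be one or infinite. Hence Lemma 2.2(b) applies.

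(3) For $h<j$, the piece $U_h-\operatorname{int}U_{h+1}$ is a product piece over a once-punctured torus.

(4) For $h<j$, the subarc $[x_h,x_{h+1}]$ of $\tau_2$ was vertical in a product piece. It has now been drilled out, and one new wall encircles the hole. The result is again a product piece.

(5) In the piece that $\tau_2$ enters after $x_j$, the disk $D_j$ has changed from floor to wall. Before this change the piece had no bad disks, by (4) and the proof of Theorem 3.1. A new bad disk $D$ would have to be of the second kind, crossing $D_j$ between its two punctures. Then $\partial D$ lies in the old floor and must be trivial there. By parity it bounds an unpunctured disk in the old floor. But that disk contains one of the two halves of $D_j$, a contradiction.

(6) The last piece is $U_j$, with wall $D_j$. Closing $k^*\cap U_j$ in $D_j$ gives a curve of winding number two. So a meridian disk with boundary in the floor has at least two punctures, and $(*)$ excludes the other bad disks of the first kind. A bad disk of the second kind would have intersection number $\pm1$ with the closed curve, whereas this number must be even.

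Lemma 2.1 completes the proof. $\square$

## 4. Tunnel number one knots with surfaces of every type

**Lemma 4.1.** *The knots $k$ and $k^*$ are hyperbolic. As $(p,q)$ varies, each of the two families contains infinitely many knot types.*

*Proof.* Let $K$ be $k$ or $k^*$. By Theorems 2.4 and 3.1, each $F_r$ gives an essential meridional surface of genus one in $E(K)$. The trivial knot and the torus knots have no such surface. By [T], it remains to exclude satellite knots.

We first recall why, for a nonsplit 2-bridge link $L$, every connected incompressible meridional surface in $E(L)$ is a boundary-parallel annulus. The argument is that of Gordon and Litherland [GL]. Meridional annuli are boundary-parallel because $L$ is prime. If there were any other such surface, choose one of least genus, and then with fewest boundary components. It is meridionally incompressible, since a meridional compression would give a simpler one. By the equivariant loop theorem, the corresponding closed surface lifts to an incompressible surface of positive genus in the double branched cover of $L$. This is impossible in a lens space.

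Suppose $K$ is a satellite. By the classification of Morimoto and Sakuma [MS], $E(K)=E_0\cup E_1$, where $E_0$ is a torus knot exterior and $E_1$ is the exterior of a nonsplit 2-bridge link. The meridian of one component of the link is the meridian of $K$. The meridian of the other is glued to the Seifert fibre of $E_0$.

Isotope $\hat F_1$ to meet $\partial E_0$ minimally. Its parts in $E_1$ are incompressible. Its parts in $E_0$ are essential, so they are either all vertical annuli or all Seifert surfaces of the torus knot. Since $F_1$ separates $S^3$, Seifert surfaces would occur in even number. But a torus does not contain two disjoint subsurfaces of positive genus. Thus $\hat F_1\cap\partial E_0$ is empty or consists of fibres.

A component of $\hat F_1\cap E_1$ meeting $\partial E(K)$ is therefore an incompressible meridional surface in $E_1$. It is not a boundary-parallel annulus, since it would then be all of $\hat F_1$. This contradiction shows that $K$ is hyperbolic.

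For $r=3$ one arc leaf joins $P$ to $Q$. So $F_3$ bounds a neighborhood of a regular fibre, which is a $(p,q)$ torus knot. A hyperbolic knot exterior contains only finitely many isotopy classes of essential surfaces of a given Euler characteristic (see [FO], [JO]). Hence each knot type arises from only finitely many pairs $(p,q)$. $\square$

A *nest of size $i$* about $t_P$ is a family of arcs $t_P=J_1\subset\dots\subset J_i$, each obtained from the preceding one by adding a segment at both ends. For $0\le i\le r$ it is a tubing system. Nests about $t_Q$ are defined in the same way.

**Theorem 4.2.** *There are infinitely many hyperbolic $(1,1)$-knots $k$ such that, for every $g\ge1$ and $n\ge1$, $E(k)$ contains an essential meridional surface of genus $g$ with $2n$ boundary components. The surfaces of genus one are meridionally incompressible. Moreover, $E(k)$ contains a closed essential surface of every genus $g\ge2$.*

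*Proof.* Let $g\ge1$ and $n\ge0$, with $(g,n)\ne(1,0)$. Put $r=n+g-1$, and let $\mathcal J$ be the nest of size $g-1$ about $t_P$. Then $S(r,\mathcal J)$ has type $(g,n)$ with respect to $k$. Apply Theorem 2.4 and Lemma 4.1. $\square$

*Proof of the Corollary.* Let $M$ be obtained by a nonintegral surgery on $k$, performed inside $N_1$. Consider a closed surface from Theorem 4.2, with the walls of Theorem 2.4. The only piece that changes is $N_1$. It becomes a solid torus in which each suture meets every meridian disk at least twice. By Lemmas 2.1 and 2.2, the surface is incompressible in $M$.

Since $k$ has tunnel number one, $M$ has Heegaard genus at most two. The presence of these surfaces makes the genus exactly two. By Thurston's hyperbolic Dehn surgery theorem [T], the slopes $1/l$ with $l$ large give infinitely many distinct hyperbolic homology spheres. $\square$

**Theorem 4.3.** *There are infinitely many hyperbolic tunnel number one knots $k^*$ such that, for every $g\ge5$ and $n\ge1$, $E(k^*)$ contains an essential, meridionally incompressible, meridional surface of genus $g$ with $2n$ boundary components. For each $g\in\{1,2,3,4\}$ the same holds for infinitely many $n$. Moreover, $E(k^*)$ contains a closed meridionally incompressible surface of every genus $g\ge6$.*

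*Proof.* By Lemma 4.1 it suffices to find the surfaces. Let $r\ge2$, so that $F_r$ meets $k$ in $r-1$ points over $a$ and $r+1$ points over $b$. We use two kinds of tubing system. In both, $i$ is the number of members and $s$ is the number containing $t_P$.

(A) For $0\le s\le i\le r-1$, take a nest of size $s$ about $t_P$ and a nest of size $i-s$ about $t_Q$. They are disjoint because $i\le r-1$.

(B) For $i=r$ and $1\le s\le r$, take nests of sizes $s-1$ about $t_P$ and $r-s$ about $t_Q$. Two points of $F_r\cap k$ remain unused, and they are adjacent over $b$. Add the arc between them that contains all the other points.

Now let $g\ge5$. There are three cases.

*Case 1: $n\ge g+4$.* Put $i=g-1$ and write $n-i=5d+s$, with $d\ge1$ and $0\le s\le4\le i$. Use (A) with $r=i+d$. Then $5r-4i+s=n$, so Theorem 3.1 gives type $(g,n)$.

*Case 2: $g\le n\le g+3$.* Put $r=g-1$ and $s=n-r$, so that $1\le s\le4\le r$. Theorem 3.1 applied to (B) gives type $(r+1,\ r+s)=(g,n)$.

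*Case 3: $0\le n<g$ and $g+n\ge6$.* Write $g+n-1=2r+s$ with $s\in\{1,2\}$. Then $2\le r\le g-2$. Put $j=g-1-r$. We have $j\ge1$ and $r+s-j=n\ge0$. Theorem 3.2 applied to (B) gives type $(g,n)$.

These cases cover all $n\ge1$ when $g\ge5$, and also $n=0$ when $g\ge6$. Finally, for $g\le4$, use (A) with $i=g-1$ and let $r$ grow. $\square$

**Remark.** For $g\le4$ and large $n$, the construction realizes only $g$ of the five residue classes of $n$ modulo $5$. This is where the bound in Theorem 4.3 comes from. We leave open whether one tunnel number one knot can have meridionally incompressible surfaces of all types with $g,n\ge1$. Because of the type $(1,1)$, such a knot would have to be a $(1,1)$-knot or an iterate of a satellite knot, by [ES].

## References

[CGLS] M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, *Dehn surgery on knots*, Ann. of Math. 125 (1987), 237–300.

[E1] M. Eudave-Muñoz, *Incompressible surfaces in tunnel number one knot complements*, Topology Appl. 98 (1999), 167–189.

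[E2] M. Eudave-Muñoz, *Essential meridional surfaces for tunnel number one knots*, Bol. Soc. Mat. Mexicana (3) 6 (2000); arXiv:math/9908053.

[EN] M. Eudave-Muñoz and M. Neumann-Coto, *Acylindrical surfaces in 3-manifolds and knot complements*, arXiv:math/0603589.

[ER] M. Eudave-Muñoz and E. Ramírez-Losada, *Meridional surfaces and $(1,1)$-knots*, Trans. Amer. Math. Soc. 361 (2009), 671–696.

[ES] M. Eudave-Muñoz and G. Santiago-González, *Knots of tunnel number one and meridional tori*, Pacific J. Math. 288 (2017), no. 2.

[FO] W. Floyd and U. Oertel, *Incompressible surfaces via branched surfaces*, Topology 23 (1984), 117–125.

[GL] C. McA. Gordon and R. A. Litherland, *Incompressible surfaces in branched coverings*, in: The Smith Conjecture, Pure Appl. Math. 112, Academic Press, 1984, 139–152.

[GR] C. McA. Gordon and A. W. Reid, *Tangle decompositions of tunnel number one knots and links*, J. Knot Theory Ramifications 4 (1995), 389–409.

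[JO] W. Jaco and U. Oertel, *An algorithm to decide if a 3-manifold is a Haken manifold*, Topology 23 (1984), 195–209.

[L] H. C. Lyon, *Incompressible surfaces in knot spaces*, Trans. Amer. Math. Soc. 157 (1971), 53–62.

[MS] K. Morimoto and M. Sakuma, *On unknotting tunnels for knots*, Math. Ann. 289 (1991), 143–167.

[N] J. M. Nogueira, *Infinitely many meridional essential surfaces of bounded genus in hyperbolic knot exteriors*, arXiv:2109.09644.

[T] W. P. Thurston, *Three-dimensional manifolds, Kleinian groups and hyperbolic geometry*, Bull. Amer. Math. Soc. 6 (1982), 357–381.
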